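\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The Novikov conjecture for automorphism groups of modules]
{The Novikov conjecture for automorphism groups of modules over noncommutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear groups over commutative rings have finite decomposition complexity, and therefore satisfy the Novikov conjecture. We extend this theorem to the classical noncommutative Noetherian rings. More precisely, let $M$ be a finitely generated module over the group ring of a virtually polycyclic group, over a Weyl algebra, or over the enveloping algebra of a finite-dimensional Lie algebra. We show that every countable group of automorphisms of $M$ has finite decomposition complexity. The same holds for matrix groups over the group algebra of a torsion-free elementary amenable group. As applications, we obtain the Novikov conjecture for the automorphism groups of finitely generated nilpotent-by-polycyclic groups and of free solvable groups of finite rank, and for the group of based self-homotopy equivalences of a finite complex with virtually polycyclic fundamental group. The geometric part of the proof is a bound on the asymptotic dimension of modular lattices with a period of finite length.
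\end{abstract}

\maketitle

\section{Introduction}

The Novikov conjecture asserts that the higher signatures of a closed oriented manifold are homotopy invariants. It holds for every countable group with Yu's property A \cite{Yu, Hig, STY}. Guentner, Higson and Weinberger \cite{GHW} proved that countable linear groups over a field have this property.

Finite decomposition complexity, or FDC, was introduced by Guentner, Tessera and Yu \cite{GTY1, GTY2}. It is weaker than finite asymptotic dimension and implies property A. For the fundamental group of a closed aspherical manifold it implies the stable Borel conjecture \cite{GTY1}, and for a group with a finite classifying space it implies the integral Novikov conjecture in algebraic $K$-theory \cite{RTY}. We say that an arbitrary group has FDC if all its countable subgroups do.

In \cite{GTY1, GTY2}, Guentner, Tessera and Yu showed that $\GL_n(R)$ has FDC for every commutative ring $R$. In \cite{Kas}, Kasprowski proved split injectivity of the $K$-theoretic assembly map for finitely generated linear groups over commutative rings which have a finite-dimensional classifying space for proper actions. These proofs rest on the supply of valuations of a finitely generated field.

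The question remains of what happens when $R$ is not commutative. Some hypothesis is needed, since every group embeds in the units of its group ring, and there are groups without property A (see \cite{Osa}). The first rings to consider are the Weyl algebras, enveloping algebras and polycyclic group rings. Matrix groups over these rings need not be linear in the usual sense. Answering a question of Yu, Kassabov and Sapir \cite{KS} proved that the elementary group $\operatorname{EL}_3(R)$ is linear over $\mathbb{C}$ only if some ideal of finite index in $R$ embeds in a complex matrix algebra. This fails, for example, for the Weyl algebra over $\Z$. As far as we know, neither property A nor the Novikov conjecture has been established for matrix groups over these three families of rings.

We settle the question for these rings and all their quotients, and we allow arbitrary finitely generated modules in place of free ones. Our main results are as follows.

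\begin{thm}\label{main-1}
Let $k$ be a commutative ring and let $G$ be a virtually polycyclic group. For every finitely generated $k[G]$-module $M$, the group $\Aut_{k[G]}(M)$ has FDC.
\end{thm}

\begin{thm}\label{main-2}
Let $A=\bigcup_{i\geq 0}F_iA$ be a filtered ring such that $F_0A$ is commutative and $\gr A$ is Auslander--Gorenstein. For every finitely generated $A$-module $M$, the group $\Aut_A(M)$ has FDC.
\end{thm}

For trivial $G$ and free $M$, Theorem \ref{main-1} is the theorem of Guentner, Tessera and Yu, whose case of a field we use in the proof. Theorem \ref{main-2} applies to Weyl algebras and enveloping algebras of finite-dimensional Lie algebras over any field, to rings of differential operators on smooth complex affine varieties, and to all connected graded Auslander--Gorenstein algebras. Taking $M=(A/I)^n$, we see that $\GL_n(A/I)$ has FDC for every two-sided ideal $I$.

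The method also reaches some rings which are not Noetherian.

\begin{thm}\label{main-3}
Let $k$ be a field and let $G$ be a torsion-free elementary amenable group. For every submodule $M$ of $k[G]^n$, the group $\Aut_{k[G]}(M)$ has FDC. In particular, $\GL_n(k[G])$ has FDC.
\end{thm}

The following applications need modules which are not free.

\begin{cor}\label{main-cor}
The following groups have FDC:
\begin{enumerate}
\item $\Aut(G)$, where $G$ is finitely generated and has a nilpotent normal subgroup with virtually polycyclic quotient;
\item $\Aut(G)$, where $G$ is a free solvable group of finite rank;
\item the group $\mathcal{E}(X)$ of based homotopy classes of self-homotopy equivalences of a finite connected CW complex $X$ with virtually polycyclic fundamental group.
\end{enumerate}
\end{cor}

The groups in (2) are not linear unless $G$ is abelian \cite{Ol}. For simply connected $X$, part (3) also follows from the arithmeticity theorem of Sullivan and Wilkerson \cite{Sul, Wil}. By the results quoted at the beginning, every countable subgroup of any of the groups above has property A and satisfies the Novikov conjecture. Our argument uses that the group preserves a module over the ring itself. It does not cover all matrices over the division ring of fractions, and we do not know whether $\GL_n$ of a Weyl skew field has FDC.

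We follow the general plan of \cite{GHW, GTY1}, which is to let the group act on a space of finite asymptotic dimension and then study the coarse stabilizers. There the spaces are affine buildings, whose asymptotic dimension is known to be finite (see also \cite{DS}). A general module comes with no valuation, so we use instead the modular lattice of its good filtrations, taken up to modules of codimension two. Hirai \cite{Hir} identified the affine buildings of type A with a special class of such lattices. We bound the asymptotic dimension for the larger class that we need. Gabber's maximality principle and a Noetherian induction then control the coarse stabilizers.

Section 2 collects the facts we need on FDC and on Auslander--Gorenstein rings. In Section 3, we prove the bound on asymptotic dimension and use it to reduce FDC for a group of module automorphisms to its bounded subgroups. In Section 4, we deduce the results stated above.

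\section{Finite decomposition complexity and Auslander--Gorenstein rings}

This section contains only known material. Rings are unital, modules are left modules, and Noetherian means left and right Noetherian.

\subsection{Finite decomposition complexity}

A collection of subsets of a metric space is \emph{$r$-disjoint} if points in different members are at distance greater than $r$.

\begin{defn}[\cite{GTY1}]
A family $\mathcal{X}$ of metric spaces \emph{$r$-decomposes} over a family $\mathcal{Y}$ if every $X\in\mathcal{X}$ is a union $X_0\cup X_1$, where each $X_i$ is an $r$-disjoint union of members of $\mathcal{Y}$. The families with FDC form the smallest class which contains the uniformly bounded families, and which contains $\mathcal{X}$ whenever, for each $r$, the family $\mathcal{X}$ $r$-decomposes over some member of the class. A space $X$ has FDC if $\{X\}$ does.
\end{defn}

A countable group is given a proper left-invariant metric. The choice of this metric does not matter.

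\begin{thm}[\cite{GTY1, GTY2}]\label{fdc}
\mbox{}
\begin{enumerate}
\item The family of all subspaces of a space with FDC has FDC. A finite union of families with FDC has FDC. A space which is a finite union of subspaces with FDC has FDC.
\item A metric space of finite asymptotic dimension has FDC.
\item Let a countable group $\Gamma$ act isometrically on a space $Y$ with FDC, and let $o\in Y$. If $\{g\in\Gamma: d(o,go)\leq m\}$ has FDC for every $m$, then $\Gamma$ has FDC.
\item The class of groups with FDC is closed under subgroups, extensions and directed unions. It contains all solvable groups and all linear groups over fields.
\end{enumerate}
\end{thm}

We shall also use Kaloujnine's theorem: a group of automorphisms which preserves a finite series of normal subgroups and acts trivially on its factors is nilpotent.

\subsection{Auslander--Gorenstein rings}

Let $B$ be a Noetherian ring. The \emph{grade} of a finitely generated $B$-module $N$ is
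$$j(N)=\inf\{i:\Ext^i_B(N,B)\neq 0\},$$
with $j(0)=\infty$. It plays the role of the codimension of the support.

\begin{defn}
The ring $B$ is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides, and $j(N')\geq i$ for every submodule $N'$ of $\Ext^i_B(N,B)$, every $i$, and every finitely generated left or right module $N$.
\end{defn}

Regular commutative Noetherian rings of finite Krull dimension are Auslander--Gorenstein. So is a domain whose left and right ideals are all principal, since it is hereditary and the modules $\Ext^1_B(N,B)$ are torsion. A $B$-module is \emph{pure of grade $i$} if all its nonzero finitely generated submodules have grade $i$.

\begin{thm}[\cite{Bj}; see also \cite{Lev, YZ}]\label{grade}
Let $B$ be Auslander--Gorenstein and let $N$ be a finitely generated $B$-module.
\begin{enumerate}
\item If $N\neq0$, then $j(N)$ is at most the injective dimension of $B$. For each submodule $N'$ of $N$, we have $j(N)=\min\{j(N'),j(N/N')\}$.
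\item If $j(N)\geq i$, then the number of factors of grade $i$ in a finite chain of submodules of $N$ is bounded by a constant depending only on $N$.
\item (Gabber's maximality principle.) If $N$ is contained in a module $M$ which is pure of grade $i$, then there is a largest finitely generated submodule $\widehat N$ of $M$ such that $N\subseteq\widehat N$ and $j(\widehat N/N)\geq i+2$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Bj, Ek, ASZ}]\label{stable}
If $R$ is Auslander--Gorenstein and $\sigma$ is an automorphism of $R$, then $R[t;\sigma]$ and $R[t,t^{-1};\sigma]$ are Auslander--Gorenstein. If $A=\bigcup_{i\geq0}F_iA$ is a filtered ring and $\gr A$ is Auslander--Gorenstein, then so is $A$.
\end{thm}

\section{Periodic modular lattices and bounded subgroups}

We first construct the spaces which take the place of affine buildings. We then let groups of module automorphisms act on them.

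\subsection{The asymptotic dimension of a periodic modular lattice}

A lattice is \emph{modular} if $x\vee(y\wedge z)=(x\vee y)\wedge z$ whenever $x\leq z$. For $x\leq y$, we write $\ell(x,y)$ for the length of the interval $[x,y]$. In a modular lattice, length is additive along chains, and $\ell(x\wedge y,x)=\ell(y,x\vee y)$.

\begin{defn}
A \emph{periodic modular lattice of width $e$} is a modular lattice $\LL$ with a lattice automorphism $\tau$ such that
\begin{enumerate}
\item $\tau x\leq x$ for all $x$;
\item for all $x,y$ there is $m\geq0$ with $\tau^mx\leq y$;
\item $\ell(\tau o,o)=e<\infty$ for some $o\in\LL$.
\end{enumerate}
We give $\LL$ the metric
$$d(x,y)=\min\{m\geq0:\tau^mx\leq y\ \text{and}\ \tau^my\leq x\}.$$
\end{defn}

The interval $[\tau o,o]$ is not assumed to be complemented. The aim of this subsection is the following result.

\begin{prop}\label{asdim}
A periodic modular lattice of width $e$ has asymptotic dimension at most $e$.
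\end{prop}

Since $\tau b\leq b$, the maps $x\mapsto x\wedge b$ and $x\mapsto x\vee b$ are $1$-Lipschitz for each $b\in\LL$. Put $o_j=\tau^jo$ for $j\in\Z$. For $p\leq q$, the truncation
$$x^{[p,q]}=(x\wedge o_p)\vee o_q$$
is thus a $1$-Lipschitz function of $x$. Define
$$\psi_x(j)=\ell(x\wedge o_{j+1},\,x\wedge o_j)=\ell\big(o_{j+1},\,x^{[j,j+1]}\big)\in\{0,\dots,e\}.$$
The second expression shows that $\psi_x(j)\leq\psi_y(j)$ if $x\leq y$. We also have
\begin{equation}\label{shift}
\psi_{\tau x}(j+1)=\psi_x(j).
\end{equation}
As $\tau x\leq x$, it follows that $\psi_x$ is non-decreasing. It equals $0$ for $j\ll0$ and $e$ for $j\gg0$. Set
$$a_i(x)=\min\{j:\psi_x(j)\geq i\},\qquad 1\leq i\leq e,$$
so that $\psi_x(j)=\#\{i:a_i(x)\leq j\}$. If $\tau^mx\leq y$, then $\psi_x(j-m)\leq\psi_y(j)$ for all $j$. Hence
$$a=(a_1,\dots,a_e):\LL\to\Z^e$$
is $1$-Lipschitz for the supremum norm.

Let $r\geq1$ be an integer. An \emph{$r$-chain} is a sequence $x_0,\dots,x_n$ with $d(x_k,x_{k+1})\leq r$ for all $k$. We shall show that an $r$-chain on which $a$ is almost constant cannot go far. This takes two lemmas.

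\begin{lem}\label{gap}
Let $x_0,\dots,x_n$ be an $r$-chain and let $p<q$. Suppose that $\psi_{x_k}(j)$ takes one value $\rho$ for all $k$ and all $p\leq j<q$. Then $d\big(x_0^{[p,q]},x_n^{[p,q]}\big)\leq r$.
\end{lem}

\begin{proof}
The interval $[o_q,o_p]$ has diameter at most $q-p$, so we may assume that $q-p>r$. Put $v(x)=x^{[p,q-r]}$. Then
$$\ell(o_{q-r},v(x))=\ell(x\wedge o_{q-r},\,x\wedge o_p)=\sum_{p\leq j<q-r}\psi_x(j).$$
Let $z=\tau^{-r}x_k$. By hypothesis and \eqref{shift}, this sum equals $\rho(q-r-p)$ for each of $x_k$, $x_{k+1}$ and $z$. Since $x_k\leq z$ and $x_{k+1}\leq z$, we obtain $v(x_k)=v(z)=v(x_{k+1})$. Thus $v(x_0)=v(x_n)$, and
$$\tau^rx_0^{[p,q]}\leq\tau^rv(x_0)=\tau^r(x_n\wedge o_p)\vee o_q\leq x_n^{[p,q]}.$$
The other inequality follows by symmetry.
\end{proof}

\begin{lem}\label{glue}
Let $x_0,\dots,x_n$ be an $r$-chain, let $b\in\LL$, and let $c\geq 0$ be an integer. Suppose that
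$$d(x_k\wedge b,\,x_0\wedge b)\leq c\quad\text{and}\quad d(x_k\vee b,\,x_0\vee b)\leq c$$
for all $k$. Then $d(x_0,x_n)\leq r+8c$.
\end{lem}

\begin{proof}
We first move the chain so that its meets and joins with $b$ become constant. Put
$$u=b\wedge\tau^{-c}(x_0\wedge b),\qquad v=b\vee\tau^c(x_0\vee b).$$
Then $x_k\wedge b\leq u\leq b\leq v\leq x_k\vee b$ for all $k$. Let
$$y_k=(x_k\vee u)\wedge v=(x_k\wedge v)\vee u.$$
The modular law gives
$$y_k\wedge b=(x_k\wedge b)\vee u=u,\qquad y_k\vee b=(x_k\vee b)\wedge v=v.$$
We have $\tau^{2c}u\leq\tau^c(x_0\wedge b)\leq x_k$, so $\tau^{2c}y_k\leq x_k$. Similarly, $\tau^{2c}x_k\leq\tau^c(x_0\vee b)\leq v$, so $\tau^{2c}x_k\leq x_k\wedge v\leq y_k$. Hence $d(x_k,y_k)\leq2c$, and $y_0,\dots,y_n$ is an $s$-chain for $s=r+4c$.

Now put $z_k=\tau^sy_k\vee u$. Since $\tau^sb\leq b$, the element
$$w=z_k\vee b=\tau^s(y_k\vee b)\vee b=\tau^sv\vee b$$
does not depend on $k$. If $y$ is $y_k$ or $y_{k+1}$, then $z_k\leq y$, and therefore
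$$y\wedge w=y\wedge(z_k\vee b)=z_k\vee(y\wedge b)=z_k.$$
It follows that $z_k=y_{k+1}\wedge w=z_{k+1}$. Thus $\tau^sy_0\leq z_0=z_n\leq y_n$, and likewise $\tau^sy_n\leq y_0$. We conclude that $d(x_0,x_n)\leq s+4c$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{asdim}]
If $e=0$, then $\LL$ is a point. Assume that $e\geq1$, and let $C\geq 0$ be an integer. We claim that an $r$-chain $x_0,\dots,x_n$ with $\|a(x_k)-a(x_0)\|_\infty\leq C$ for all $k$ satisfies
\begin{equation}\label{chain}
d(x_0,x_n)\leq9^{e(2C+1)}r.
\end{equation}

Let $j_1<\dots<j_N$ be the integers within distance $C$ of some $a_i(x_0)$. Then $N\leq e(2C+1)$, and every $a_i(x_k)$ is one of them. Since $\psi_{x_k}$ vanishes below $j_1$, we have $x_k\leq o_{j_1}$. Since $\psi_{x_k}(j)=e$ for $j\geq j_N$, we have $o_j\leq x_k\vee o_{j+1}$ for these $j$, and descending induction gives $o_{j_N}\leq x_k$. Therefore $x_k=x_k^{[j_1,j_N]}$.

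For all $k$ and all $l<N$, we have
\begin{equation}\label{segment}
d\big(x_0^{[j_l,j_{l+1}]},\,x_k^{[j_l,j_{l+1}]}\big)\leq r.
\end{equation}
This is clear if $j_{l+1}=j_l+1$. Otherwise, $j_l+1$ is at distance more than $C$ from every $a_i(x_0)$, so $a_i(x_k)$ and $a_i(x_0)$ lie on the same side of it. Hence $\psi_{x_k}(j)$ is independent of $k$ and of $j\in[j_l,j_{l+1})$, and Lemma \ref{gap} applies.

Put $w_k=x_k^{[j_1,j_{l+1}]}$ and $b=o_{j_l}$. The sequence $(w_k)$ is an $r$-chain, and
$$w_k\vee b=x_k^{[j_1,j_l]},\qquad w_k\wedge b=x_k^{[j_l,j_{l+1}]}.$$
Using \eqref{segment} and applying Lemma \ref{glue} to each initial part of this chain, we obtain by induction on $l$ that
$$d\big(x_0^{[j_1,j_l]},\,x_k^{[j_1,j_l]}\big)\leq9^{l-1}r\quad\text{for all }k.$$
The case $l=N$ proves \eqref{chain}.

Given $r$, cover $\Z^e$ by $e+1$ collections, each of which is $r$-disjoint and consists of sets of diameter at most some $C$. Take the preimage of each set under $a$, and divide it into classes by declaring two points equivalent if an $r$-chain inside the preimage joins them. We obtain $e+1$ collections which cover $\LL$, and each of them is $r$-disjoint. Their members are uniformly bounded by \eqref{chain}.
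\end{proof}

\subsection{Reduction to bounded subgroups}

In this subsection, $B$ is an Auslander--Gorenstein ring, and $t\in B$ is a non-zero-divisor with $tB=Bt$. Let $M$ be a finitely generated module over the Noetherian ring $S=B[t^{-1}]$.

A \emph{form} of $M$ is a finitely generated $B$-submodule $L$ such that $M=\bigcup_{m\geq0}t^{-m}L$. Forms exist, and every finitely generated $B$-submodule of $M$ is contained in some $t^{-m}L$. Multiplication by $t$ is a bijection of $M$ which is semilinear for the automorphism $b\mapsto tbt^{-1}$ of $B$. It therefore preserves $B$-submodules, finite generation and the grades of subquotients. The set of forms is closed under finite sums, finite intersections and multiplication by $t^{\pm1}$.

\begin{defn}
Let a group $\Gamma$ act on $M$ by $S$-module automorphisms, not necessarily faithfully. A subgroup of $\Gamma$ is \emph{bounded} on $M$ if it leaves some form invariant.
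\end{defn}

If $H$ is bounded and $L$ is any form, then there is $m$ such that $hL\subseteq t^{-m}L$ for all $h\in H$.

\begin{prop}\label{reduction}
If every subgroup of $\Gamma$ which is bounded on $M$ has FDC, then $\Gamma$ has FDC.
\end{prop}

We begin with the coarse stabilizers. The decomposition used below is of the kind which Bell and Dranishnikov \cite{BD} used for groups acting on trees.

\begin{lem}\label{coarse-stab}
Assume that $\Gamma$ is countable and that its bounded subgroups have FDC. For any forms $L$, $U$ and $W$, the subspace
$$X(W)=\{g\in\Gamma:W\subseteq g^{-1}L\subseteq U\}$$
of $\Gamma$ has FDC.
\end{lem}

\begin{proof}
Fix $L$ and $U$. The set $X(W)$ is empty unless $W\subseteq U$. Since $U$ is a Noetherian $B$-module, we may assume by induction that $X(W')$ has FDC for every form $W'$ which strictly contains $W$.

Given $r$, let $E$ be the ball of radius $r$ about the identity in $\Gamma$. It is finite and symmetric. The subset
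$$Y=\bigcup_{s\in E,\ sW\not\subseteq W}X(W+sW)$$
of $X(W)$ has FDC by Theorem \ref{fdc}(1). Suppose that $s\in E$ and that $g$ and $gs$ both lie in $X(W)\setminus Y$. From $W\subseteq(gs)^{-1}L$ we get $sW\subseteq g^{-1}L$, so that $g\in X(W+sW)$. As $g\notin Y$, this forces $sW\subseteq W$. Exchanging $g$ and $gs$, we find that $sW=W$.

Let $H$ be the stabilizer of $W$. We have shown that the intersections of $X(W)\setminus Y$ with the left cosets of $H$ are $r$-disjoint. Each of them is isometric to a subspace of the bounded subgroup $H$. Thus $X(W)$ $r$-decomposes over a family with FDC. Since $r$ was arbitrary, $X(W)$ has FDC.
\end{proof}

\begin{lem}\label{pure}
Proposition \ref{reduction} holds if $M$ is pure as a $B$-module.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is countable and $M\neq0$. Let $i$ be the grade of $M$. For a form $L$, all the modules $t^mL/t^{m+1}L$ have the same grade, which is at least $i$. By Theorem \ref{grade}(2), it cannot equal $i$. Consequently,
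\begin{equation}\label{codim}
j(L/tL)\geq i+1.
\end{equation}

Call two forms $L$ and $L'$ equivalent if $(L+L')/(L\cap L')$ has grade at least $i+2$. The finitely generated modules of grade at least $i+2$ are closed under submodules, quotients and extensions. Hence this is an equivalence relation compatible with sums, intersections and multiplication by $t^{\pm1}$. The classes $[L]$ form a modular lattice $\LL$, in which
$$[L]\leq[L']\iff j\big((L+L')/L'\big)\geq i+2.$$
Put $\tau[L]=[tL]$. A strictly increasing finite chain of classes $[L_k]$ between $[tL]$ and $[L]$ is represented by the nested forms
$$tL+\big(L\cap(L_1+\dots+L_k)\big).$$
By \eqref{codim}, their successive quotients have grade exactly $i+1$. Theorem \ref{grade}(2), applied to $L/tL$, bounds the length of the chain. So $(\LL,\tau)$ is a periodic modular lattice, and it has FDC by Proposition \ref{asdim}. The group $\Gamma$ acts on it isometrically.

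Choose a form $N$ and let $L=\widehat N$, as in Theorem \ref{grade}(3). Then $L$ is a form, and $[L']\leq[L]$ implies $L'\subseteq L$. If $d([L],[gL])\leq m$, then $[t^mgL]\leq[L]$ and $[t^mg^{-1}L]\leq[L]$, and so
$$t^mL\subseteq g^{-1}L\subseteq t^{-m}L.$$
The set of such $g$ has FDC by Lemma \ref{coarse-stab}. Theorem \ref{fdc}(3) completes the proof.
\end{proof}

\begin{lem}\label{extension}
Let $H$ be a finitely generated subgroup of $\Gamma$, and let $M'$ be an $H$-invariant $S$-submodule of $M$. If $H$ is bounded on $M'$ and on $M/M'$, then it is bounded on $M$.
\end{lem}

\begin{proof}
Let $L'$ and $L''$ be invariant forms of $M'$ and $M/M'$. Choose a finitely generated $B$-submodule $N$ of $M$ which maps onto $L''$, and a finite symmetric generating set $E$ of $H$. For $h\in E$, we have $hN\subseteq N+M'$, and the $B$-module $(N+hN)\cap M'$ is finitely generated. Hence there is $m$ with $hN\subseteq N+t^{-m}L'$ for all $h\in E$. Then $N+t^{-m}L'$ is an invariant form of $M$.
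\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{reduction}]
Let $M_i$ be the sum of all finitely generated $B$-submodules of $M$ of grade at least $i$. Multiplication by $t^{\pm1}$ and the action of $\Gamma$ preserve grade, so $M_i$ is a $\Gamma$-invariant $S$-submodule. By Theorem \ref{grade}(1), we get a finite filtration
$$M=M_0\supseteq M_1\supseteq\dots\supseteq M_n=0$$
in which $M_i/M_{i+1}$ is pure of grade $i$.

We prove by descending induction on $k$ that a subgroup $H$ has FDC if it is bounded on $M_i/M_{i+1}$ for all $i<k$. For $k=n$, Lemma \ref{extension} shows that every finitely generated subgroup of $H$ is bounded on $M$, so $H$ has FDC. To pass from $k+1$ to $k$, apply Lemma \ref{pure} to the action of $H$ on $M_k/M_{k+1}$. The case $k=0$ is the proposition.
\end{proof}

\section{Proof of the main results}

Let us call a ring $R$ \emph{admissible} if $\Aut_R(M)$ has FDC for every finitely generated $R$-module $M$. We shall show that this property holds for commutative Noetherian rings, and that it passes to suitable filtered rings and skew Laurent extensions. The commutative case reduces to linear groups by a standard argument (compare \cite{Weh}).

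\begin{lem}\label{commutative}
Every commutative Noetherian ring $R$ is admissible.
\end{lem}

\begin{proof}
Let $M\neq0$ be finitely generated, and let $\mathfrak p$ be maximal among the annihilators of its nonzero elements. Then $\mathfrak p$ is prime, and $\{x\in M:\mathfrak px=0\}$ is a nonzero $\Aut_R(M)$-invariant submodule which is torsion-free over $R/\mathfrak p$. Repeating this in the quotient, we obtain a finite invariant filtration whose factors are finitely generated torsion-free modules over domains. The automorphism group of each factor is linear over a field, and the automorphisms acting trivially on all the factors form a nilpotent group. Now apply Theorem \ref{fdc}(4).
\end{proof}

\begin{prop}\label{filtered}
Let $A=\bigcup_{i\geq0}F_iA$ be a filtered ring such that $\gr A$ is Auslander--Gorenstein. If $R=F_0A$ is admissible, then $A$ is admissible.
\end{prop}

\begin{proof}
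Since $\gr A$ is Noetherian, $R$ is Noetherian and each $F_iA$ is a finitely generated $R$-module. Consider the Rees ring
$$B=\bigoplus_{i\geq0}(F_iA)t^i\subseteq A[t].$$
Filter it by the subgroups $B\cap(F_kA)[t]$. The associated graded ring is isomorphic to $(\gr A)[t]$, so $B$ is Auslander--Gorenstein by Theorem \ref{stable}. The element $t$ is a central non-zero-divisor, and $B[t^{-1}]=A[t,t^{-1}]$.

Let $M=AV$, where $V$ is a finitely generated $R$-submodule. The group $\Aut_A(M)$ acts on $M[t,t^{-1}]$, and
$$L=\bigoplus_{i\geq0}(F_iA)Vt^i$$
is a form of this module. Let $H$ be a bounded subgroup, and choose $m\geq 0$ with $hL\subseteq t^{-m}L$ for all $h\in H$. Comparing the terms of degree zero, we get $hV\subseteq(F_mA)V$. Hence
$$W=\sum_{h\in H}hV$$
is a finitely generated $R$-module. It is $H$-invariant and generates $M$ over $A$, so $H$ embeds in $\Aut_R(W)$. Thus $H$ has FDC, and Proposition \ref{reduction} applies.
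\end{proof}

\begin{prop}\label{laurent}
Let $R$ be an admissible Auslander--Gorenstein ring and let $\sigma$ be an automorphism of $R$. Then $S=R[t,t^{-1};\sigma]$ is admissible.
\end{prop}

\begin{proof}
Let $B_+$ and $B_-$ be the subrings generated over $R$ by $t$ and by $t^{-1}$, respectively. They are Auslander--Gorenstein, and $S=B_+[t^{-1}]=B_-[t]$. Let $\pi:S^n\to M$ be a surjection of $S$-modules, and put $V=\pi(R^n)$. Applying Proposition \ref{reduction} first to $B_+$ and then to $B_-$, we see that it is enough to prove FDC for a subgroup $H$ of $\Aut_S(M)$ which is bounded with respect to both. For such $H$, there is $m\geq 0$ with
$$hV\subseteq t^{-m}B_+V\cap t^mB_-V\quad\text{for all }h\in H.$$

We claim that this intersection is finitely generated over $R$. Grade $S^n$ by the powers of $t$. The kernel $K$ of $\pi$ is finitely generated over $S$. So there is $c\geq m$ such that $K$ is spanned over $R$ by elements each of which has all its degrees in an interval of length $c$. An element $x$ of the intersection can be written as
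$$x=\pi(p_+)=\pi(p_-),$$
where all degrees of $p_+$ are at least $-m$ and all degrees of $p_-$ are at most $m$. By the choice of $c$, we can write $p_+-p_-=k_++k_-$ with $k_\pm\in K$, where all degrees of $k_+$ are at least $-c$ and all degrees of $k_-$ are negative. The element
$$p_+-k_+=p_-+k_-$$
maps to $x$ and has all its degrees in $[-c,c]$. So $x\in\sum_{|i|\leq c}t^iV$, which proves the claim.

It follows that $W=\sum_{h\in H}hV$ is a finitely generated $R$-module. As before, $H$ embeds in $\Aut_R(W)$, and so has FDC.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
Let $v_1,\dots,v_n$ generate $M$, and let $\Gamma$ be a subgroup of $\Aut_{k[G]}(M)$ with a finite symmetric generating set $E$. Write each $sv_i$, for $s\in E$, as a $k[G]$-linear combination of the $v_j$. Let $k_0$ be the subring of $k$ generated by the finitely many coefficients which occur. Then $M_0=\sum_ik_0[G]v_i$ is $\Gamma$-invariant, and $\Gamma$ acts faithfully on it.

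Write $k_0$ as a quotient of $P=\Z[x_1,\dots,x_r]$, and choose a poly-$\Z$ subgroup $G_0$ of finite index in $G$. Then $M_0$ is a finitely generated $P[G_0]$-module. The ring $P[G_0]$ is obtained from $P$ by finitely many skew Laurent extensions. It is admissible by Lemma \ref{commutative}, Theorem \ref{stable} and Proposition \ref{laurent}. Hence $\Gamma$ has FDC, and the theorem follows by passing to directed unions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
The commutative ring $F_0A$ is a quotient of $\gr A$, so it is Noetherian. Combine Lemma \ref{commutative} with Proposition \ref{filtered}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
We use two results of Kropholler, Linnell and Moody \cite{KLM}. First, if $G$ is torsion-free and elementary amenable, then $k[G]$ is an Ore domain. We denote its division ring of fractions by $Q_G$. Second, every elementary amenable group is obtained from the trivial group by transfinite iteration of two operations: passing to a group in which every finite subset lies in a subgroup already obtained, and forming an extension with finitely generated virtually abelian quotient. It is therefore enough to treat the three cases below, the theorem being known for the trivial group by Theorem \ref{fdc}(4).

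Let $M\subseteq k[G]^n$, and choose $v_1,\dots,v_r\in M$ which form a basis of $Q_GM\subseteq Q_G^n$. Every automorphism of $M$ extends $Q_G$-linearly to $Q_GM$, and is determined by the images of the $v_i$.

\emph{Case 1: the theorem holds for a subgroup $N$ of finite index.} Then $k[G]^n$ is a free $k[N]$-module of finite rank, and $\Aut_{k[G]}(M)\subseteq\Aut_{k[N]}(M)$.

\emph{Case 2: every finite subset of $G$ lies in a subgroup for which the theorem holds.} Let $\Gamma\subseteq\Aut_{k[G]}(M)$ have a finite symmetric generating set. Choose such a subgroup $N$ so large that $v_i\in k[N]^n$ for all $i$, and that the matrices of the generators in the basis $(v_i)$ have entries in $Q_N$. Decomposing $k[G]$ along the right cosets of $N$ shows that $k[G]\cap Q_N=k[N]$. Hence
$$W=M\cap\sum_iQ_Nv_i$$
is a $k[N]$-submodule of $k[N]^n$. It is $\Gamma$-invariant and contains the $v_i$. So $\Gamma$ embeds in $\Aut_{k[N]}(W)$ and has FDC.

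\emph{Case 3: the theorem holds for a normal subgroup $N$ with $G/N\cong\Z$.} Write $k[G]=R[t,t^{-1};\sigma]$ with $R=k[N]$. The lowest degree in $t$ and the negative of the highest degree extend to discrete valuations $\nu_+$ and $\nu_-$ of $Q_G$. Let $B_\pm$ be their valuation rings. The nonzero one-sided ideals of $B_\pm$ are the powers of $t^{\pm1}B_\pm=B_\pm t^{\pm1}$. Thus $B_\pm$ is Auslander--Gorenstein, and $B_\pm[t^{\mp1}]=Q_G$.

Applying Proposition \ref{reduction} twice to $Q_GM$, we are reduced to a subgroup $H$ of $\Aut_{k[G]}(M)$ which is bounded with respect to both $B_+$ and $B_-$. The coordinates of the vectors $hv_i$, for $h\in H$, lie in $k[G]$, and both valuations are bounded below on them. So there is $c$ such that
$$W=\sum_{h\in H}\sum_iR\,hv_i\subseteq\bigoplus_{|j|\leq c}R^nt^j.$$
The right-hand side is a free $R$-module of finite rank, and $H$ embeds in $\Aut_R(W)$. Hence $H$ has FDC.
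\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{main-cor}]
A virtually polycyclic group $Q$ has a finite characteristic series whose factors are finite or finitely generated abelian. By Kaloujnine's theorem and Lemma \ref{commutative}, $\Aut(Q)$ has FDC. We use this and closure under extensions throughout.

(1) Let $N_0$ be a nilpotent normal subgroup of $G$ with $G/N_0$ virtually polycyclic. The subgroups containing $N_0$ satisfy the ascending chain condition. By Fitting's theorem, $G$ therefore has a largest nilpotent normal subgroup $N$. It is characteristic, and $Q=G/N$ is virtually polycyclic. Since $G$ is finitely generated and $Q$ is finitely presented, $N/[N,N]$ is a finitely generated $\Z[Q]$-module. The kernel of $\Aut(G)\to\Aut(Q)$ maps to $\Aut_{\Z[Q]}(N/[N,N])$, which has FDC by Theorem \ref{main-1}. An automorphism which is trivial on $N/[N,N]$ is trivial on all lower central factors of $N$. So the kernel of this second map is nilpotent by Kaloujnine's theorem.

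(2) Let $F$ be free of rank $n$ and put $G_d=F/F^{(d)}$. By the Magnus embedding \cite{Mag}, the characteristic subgroup $M_d=F^{(d)}/F^{(d+1)}$ of $G_{d+1}$ is isomorphic to a $\Z[G_d]$-submodule of $\Z[G_d]^n$. In particular, all the groups $G_d$ are torsion-free. The kernel of $\Aut(G_{d+1})\to\Aut(G_d)$ maps to $\Aut_{\mathbb{Q}[G_d]}(\mathbb{Q}\otimes M_d)$ with abelian kernel. The assertion follows from Theorem \ref{main-3} by induction on $d$.

(3) Let $Q=\pi_1(X)$ and let $\widetilde X$ be the universal cover. Since $\Z[Q]$ is Noetherian and $X$ is finite, $H_*(\widetilde X;\Z)$ is a finitely generated $\Z[Q]$-module. The kernel of $\mathcal{E}(X)\to\Aut(Q)$ acts on it, through based lifts, by module automorphisms. By Theorem \ref{main-1}, it remains to prove FDC for the subgroup $K$ which acts trivially on both $Q$ and $H_*(\widetilde X;\Z)$.

The group $K$ acts nilpotently on each $\pi_j(\widetilde X)$. Indeed, suppose that this holds in degrees less than $j$, and let $P_{j-1}$ be the corresponding Postnikov section of $\widetilde X$. A nilpotent action on an abelian group induces a nilpotent action on each homology group of its Eilenberg--Mac Lane spaces \cite[Chapter II]{HMR}. By the Serre spectral sequence, $K$ acts nilpotently on each homology group of $P_{j-1}$. The natural exact sequence
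$$H_{j+1}(P_{j-1};\Z)\to\pi_j(\widetilde X)\to H_j(\widetilde X;\Z)$$
then gives the assertion in degree $j$.

Thus the image of $K$ in $\prod_{j\leq\dim X}\Aut(\pi_j(X))$ is nilpotent. By a theorem of Dror and Zabrodsky \cite{DZ}, the self-equivalences acting trivially on $\pi_j(X)$ for all $j\leq\dim X$ form a nilpotent group. Hence $K$ is solvable, and so has FDC.
\end{proof}

\end{document}
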